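# TORIC DEGENERATIONS OF SCHUBERT VARIETIES WITHOUT CANONICAL BASES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** *We give a short proof of Caldero's theorem that the multihomogeneous coordinate ring of a Schubert variety degenerates to the algebra of the lattice points of a rational polyhedral cone. No quantum group, crystal or distinguished basis is needed. The tools are the Cartier operator and Thurston's observation that a homogeneous concave function with integer values on a lattice is piecewise linear.*

## 0. Introduction.

**0.1.** Throughout, $G$ is a simply connected complex semisimple group, with Borel subgroup $B$, maximal torus $T\subset B$ and Weyl group $W$. To $w\in W$ is attached the Schubert variety $X_w=\overline{BwB/B}$. We return to the following question.

**Degeneration Problem.** *Does $X_w$ occur as the general fiber of a flat family over the affine line whose special fiber is toric?*

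Standard monomial theory gave positive answers in special cases, [10], [7], and semi-toric degenerations in general, [5]. P. Caldero solved the problem in [4]. His proof combines a multiplicative property of the dual canonical basis with the polyhedrality of string cones, [14], [2].

K. Kaveh later interpreted the string parametrization as a valuation, [12]; see also [9], [8]. In this approach it is easy to attach a semigroup to $X_w$, [1]. The difficulty is to show that the semigroup is finitely generated and saturated, and for this these works rely on crystals. The cluster approach, [11], relies on theta functions. The preprint [16] studies finite generation through the Mori theory of Bott–Samelson varieties, and obtains saturation under an additional hypothesis. Our purpose is to prove both properties directly.

**0.2.** Write $P^+$ for the set of dominant weights and $\mathcal L_\lambda$ for the line bundle of weight $\lambda$ on $G/B$. The torus $T$ acts on the $P^+$-graded algebra
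$$R_w=\bigoplus_{\lambda\in P^+}H^0(X_w,\mathcal L_\lambda).$$
We prove the main result of [4]:

**Theorem.** *For every $w\in W$, the algebra $R_w$ has an increasing filtration $(\mathcal F_m)_{m\in\mathbb N}$ with the following properties:*

*(i) each $\mathcal F_m$ is a $P^+$-graded subspace;*

*(ii) each $\mathcal F_m$ is $T$-stable;*

*(iii) $\operatorname{Gr}R_w\simeq\mathbb C[\Gamma_w]$, where $\Gamma_w$ is the semigroup of all lattice points of a rational convex polyhedral cone.*

The Rees algebra $\bigoplus_m\mathcal F_mt^m$ is torsion free, hence flat, over $\mathbb C[t]$. Its fiber at $0$ is $\operatorname{Gr}R_w$ and its other fibers are $R_w$. Keeping only the multiples of a regular dominant weight and taking Proj, one solves the Degeneration Problem.

Here is the idea of the proof. We consider the semigroup $\Gamma$ of leading exponents of sections of *all* line bundles on a Bott–Samelson resolution of $X_w$. The anticanonical bundle provides an element $\sigma\in\Gamma$ such that, for every lattice point $\gamma$:

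(a) $\gamma+j\sigma\in\Gamma$ for all large $j$;

(b) if $m\gamma-\sigma\in\Gamma$ for some $m\ge1$, then $\gamma-\sigma\in\Gamma$.

Property (a) comes from one explicit polynomial, and (b) from the Cartier operator. Together they show that $h(\gamma)=\max\{j:\gamma-j\sigma\in\Gamma\}$ is concave, homogeneous and integer valued on the whole lattice. Such a function is the minimum of finitely many linear forms, and $\Gamma=\{h\ge0\}$.

**0.3.** Apart from general algebraic geometry, the proof quotes two textbook results: the normality of Schubert varieties (1.3) and the existence of the Cartier operator (1.5).

The separate ingredients are not new. The use of characteristic $p$ on Bott–Samelson varieties goes back to Mehta and Ramanathan, [15]. The polynomial $\Delta$ of 1.4 and the compatibility of the Cartier operator with leading terms are in Knutson's work on Gröbner degenerations, [13]. Lemma 2.4 is the non-symmetric form of a theorem of Thurston on norms, [19], and our proof is a variant of de la Salle's, [17]. The argument of 3.1 is the usual one for Sagbi bases, [6]. Steinert, [18], starts from polyhedrality and derives an integrality property at the anticanonical point; we go in the opposite direction. What we believe to be new is the deduction of polyhedrality and saturation from (a) and (b).

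## 1. Notations and recollection on Bott–Samelson varieties.

**1.1.** Let $P$ be the weight lattice, $\alpha_i$ the simple roots, $s_i$ the simple reflections and $\rho$ the sum of the fundamental weights. Let $P_i\supset B$ be the minimal parabolic subgroup and $\varphi_i:SL_2\to G$ the morphism attached to $\alpha_i$. We use the split form of $G$, so that all these objects are defined over $\mathbb Q$. Set
$$u_i(x)=\varphi_i\begin{pmatrix}x&-1\\1&0\end{pmatrix}.$$
The map $x\mapsto u_i(x)B$ identifies $\mathbb A^1$ with the complement of the base point in $P_i/B\simeq\mathbb P^1$.

For $\lambda\in P$, we view local sections of $\mathcal L_\lambda$ as functions $\xi$ on open subsets of $G$ such that $\xi(gb)=\lambda(b)\xi(g)$ for $b\in B$. This bundle has degree $\langle\lambda,\alpha_i^\vee\rangle$ on the fibers of $G/B\to G/P_i$.

**1.2.** Fix a reduced decomposition $w=s_{i_1}\cdots s_{i_N}$. If $N=0$, then $R_w=\mathbb C[P^+]$ and there is nothing to prove. So we assume $N\ge1$.

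For $0\le k\le N$, let $Z_k$ be the variety of sequences $(g_0B,\dots,g_kB)$ with $g_0B=B$ and $g_{j-1}^{-1}g_j\in P_{i_j}$. Let $\pi_k:Z_k\to G/B$ give the last term. Forgetting that term makes $Z_k$ a $\mathbb P^1$-bundle over $Z_{k-1}$, the pull-back of $G/B\to G/P_{i_k}$. Repeating the last term defines a section of this bundle, with image $S_k$. Define divisors $\partial_k$ on $Z_k$ by $\partial_0=0$ and
$$\partial_k=S_k+(\text{pull-back of }\partial_{k-1}).$$

We drop the index when $k=N$. Thus $Z$ is smooth and projective, and $\partial=E_1+\dots+E_N$, where $E_j$ is the prime divisor $\{g_{j-1}B=g_jB\}$. By 1.1, the complement of $\partial$ is an affine space $\mathbb A^N$, with coordinates $x=(x_1,\dots,x_N)$ in which
$$\pi(x)=g(x)B,\qquad g(x)=u_{i_1}(x_1)\cdots u_{i_N}(x_N).$$

Let $\Lambda=\bigoplus_j\mathbb ZE_j$. For $D\in\Lambda$, set
$$L(D)=H^0(Z,\mathcal O(D))\subset\mathbb C[x].$$
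These spaces are finite dimensional and increase with $D$. Their union is $\mathbb C[x]$, and $L(D)L(D')\subset L(D+D')$. We denote by $K\in\Lambda$ the divisor of the form $dx=dx_1\wedge\dots\wedge dx_N$.

**1.3.** The map $\pi:Z\to X_w$ is birational, [3, 2.2], and $X_w$ is normal, [3, 3.2]. Hence $H^0(X_w,\mathcal L_\lambda)=H^0(Z,\pi^*\mathcal L_\lambda)$.

The lift $g(x)$ trivializes $\pi^*\mathcal L_\lambda$ over $\mathbb A^N$. Let $D_\lambda\in\Lambda$ be the divisor of the trivializing section; it is additive in $\lambda\in P$. Writing $z^\lambda$ for the standard basis of $\mathbb C[P]$, we obtain an isomorphism of graded algebras
$$R_w\simeq\bigoplus_{\lambda\in P^+}L(D_\lambda)\,z^\lambda\subset\mathbb C[x]\otimes\mathbb C[P],\qquad \xi\mapsto\xi(g(x))\,z^\lambda.\tag{1.3.1}$$

For $t\in T$ we have $t\,u_i(x)=u_i(\alpha_i(t)x)\,s_i(t)$. It follows that the action of $T$ on $R_w$ is the restriction of the action for which $x^az^\lambda$ has weight
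$$-w\lambda-\sum_ka_k\,s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}.\tag{1.3.2}$$

**1.4.** Order $\mathbb Z^N$ lexicographically, comparing the last coordinates first. For a nonzero polynomial $f$ over any field, let $\nu(f)$ be its greatest exponent. Then $\nu(ff')=\nu(f)+\nu(f')$. A finite dimensional space $V$ of polynomials has a basis of monic polynomials with distinct leading exponents, and these are all the values of $\nu$ on $V\setminus\{0\}$. In particular, $\nu$ takes exactly $\dim V$ values there.

Set $\mathbf 1=(1,\dots,1)$.

**Lemma.** *There is a polynomial $\Delta\in L(-K-\partial)$ with $\nu(\Delta)=\mathbf 1$.*

*Proof.* We first recall why $M_k=\omega_{Z_k}(\partial_k)\otimes\pi_k^*\mathcal L_\rho$ is trivial, cf. [3, 2.2]. This is clear for $k=0$. For $k\geq 1$, the degree of $M_k$ on the fibers of $Z_k\to Z_{k-1}$ is $-2+1+1=0$. So $M_k$ is the pull-back of its restriction to $S_k\simeq Z_{k-1}$. By adjunction, this restriction is $M_{k-1}$.

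Thus $K+\partial+D_\rho$ is the divisor of a rational function. This function is a unit on $\mathbb A^N$, hence a constant. So $D_\rho=-K-\partial$.

Let $v_\rho$ be a highest weight vector in the simple module of highest weight $\rho$, and let $v_\rho^*$ be the corresponding coordinate in a weight basis. Then $g\mapsto v_\rho^*(gv_\rho)$ is a section of $\mathcal L_\rho$, so
$$\Delta(x)=v_\rho^*(g(x)v_\rho)$$
belongs to $L(D_\rho)$. As $\langle\rho,\alpha_i^\vee\rangle=1$, we have $u_i(y)v_\rho=y\,v_\rho+v_i$, with $v_i$ independent of $y$. Hence $\Delta=x_N\Delta'+\Delta''$, where $\Delta'$ is the analogous polynomial for $s_{i_1}\cdots s_{i_{N-1}}$, and $\Delta''$ does not involve $x_N$. By induction, $\nu(\Delta)=\mathbf 1$. ◇

**1.5.** We recall the Cartier operator on top forms, also called the trace of Frobenius, [3, 1.3].

**Theorem.** *Let $Y$ be a smooth irreducible variety of dimension $N$ over $\overline{\mathbb F}_p$. There is an additive endomorphism $C$ of the sheaf $\omega_Y$ such that $C(f^p\eta)=f\,C(\eta)$ for every function $f$ and form $\eta$. In any local coordinates, and for $b\in\mathbb Z_{>0}^N$,*
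$$C(x^{b-\mathbf 1}dx)=\begin{cases}x^{b/p-\mathbf 1}dx&\text{if }b\in p\mathbb Z^N,\\0&\text{otherwise.}\end{cases}$$
◇

The first rule extends $C$ to rational forms. Taking for $f$ a local equation of a divisor $D$, we see that
$$C\bigl(H^0(Y,\omega_Y(pD))\bigr)\subset H^0(Y,\omega_Y(D)).\tag{1.5.1}$$

## 2. A division property and the cone of leading exponents.

**2.1.** In the lattice $\Lambda\times\mathbb Z^N$, consider
$$\Gamma=\{(D,\nu(f)):D\in\Lambda,\ 0\ne f\in L(D)\},\qquad\sigma=(-K,\mathbf 1).$$
The set $\Gamma$ is a semigroup containing $0$. It contains $\sigma$, because $\Delta\in L(-K-\partial)\subset L(-K)$.

**Lemma.** *For every $\gamma\in\Lambda\times\mathbb Z^N$, we have $\gamma+j\sigma\in\Gamma$ for all large $j$.*

*Proof.* Let $\gamma=(D,a)$. Choose $n\in\mathbb N$ such that $a+n\mathbf 1\in\mathbb N^N$, and then $D'\in\Lambda$ such that $x^{a+n\mathbf 1}\in L(D')$. For $j\ge n$, the polynomial $x^{a+n\mathbf 1}\Delta^{j-n}$ has leading exponent $a+j\mathbf 1$ and lies in $L\bigl(D'-(j-n)(K+\partial)\bigr)$. This space is contained in $L(D-jK)$ as soon as
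$$D'+nK-D\le(j-n)\,\partial,$$
which holds for large $j$. ◇

**2.2.** The variety $Z$, the divisors $E_j$ and the coordinates $x$ are defined over $\mathbb Q$. So, over a ring $A$ obtained from $\mathbb Z$ by inverting finitely many primes, they extend to a smooth projective scheme $\mathcal Z$ with geometrically irreducible fibers. We may assume that the $E_j$ are relative divisors with complement $\mathbb A^N_A$, and that the relative form $dx$ has divisor $K$.

For a prime $p$ not invertible in $A$, the fiber of $\mathcal Z$ over $\overline{\mathbb F}_p$ gives spaces $L_p(D)\subset\overline{\mathbb F}_p[x]$. As in 2.1, these define a semigroup $\Gamma_p\subset\Lambda\times\mathbb Z^N$.

**Lemma.** *Let $\gamma=(D,a)\in\Lambda\times\mathbb Z^N$.*

*(i) For all but finitely many $p$, we have $\gamma\in\Gamma$ if and only if $\gamma\in\Gamma_p$.*

*(ii) If $p\gamma-\sigma\in\Gamma_p$, then $\gamma-\sigma\in\Gamma_p$.*

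*Proof.* (i) Choose a basis of $L(D)$ consisting of monic polynomials with rational coefficients and distinct leading exponents. The $A$-modules $H^0(\mathcal Z,\mathcal O(D))$ and $H^1(\mathcal Z,\mathcal O(D))$ are finitely generated. After inverting finitely many more primes, our polynomials form a basis of the first, and the second is torsion free. For the remaining primes $p$, the polynomials therefore reduce to a basis of $L_p(D)$. Being monic, they keep their leading exponents.

(ii) By hypothesis, there is a polynomial
$$f=\sum_bc_b\,x^{b-\mathbf 1}\in L_p(pD+K),\qquad\nu(f)=pa-\mathbf 1.$$
Then $f\,dx$ is a section of $\omega(pD)$. By (1.5.1), $C(f\,dx)=f'dx$ with $f'\in L_p(D+K)$. By Theorem 1.5,
$$f'=\sum_bc_{pb}^{1/p}\,x^{b-\mathbf 1}.$$
Now $c_{pa}\ne0$, and $c_{pb}=0$ whenever $b$ is greater than $a$. So $\nu(f')=a-\mathbf 1$, and $\gamma-\sigma=(D+K,a-\mathbf 1)$ belongs to $\Gamma_p$. ◇

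**2.3.** We can now divide by any positive integer, in characteristic zero.

**Proposition.** *Let $\gamma\in\Lambda\times\mathbb Z^N$ and $m\ge1$. If $m\gamma-\sigma\in\Gamma$, then $\gamma-\sigma\in\Gamma$.*

*Proof.* By Lemma 2.1, there is $j\in\mathbb N$ such that $r\gamma+j\sigma\in\Gamma$ for $0\le r<m$. Choose a prime $p\ge m(j+1)$ for which Lemma 2.2 (i) applies to these $m$ points and to $\sigma$, $m\gamma-\sigma$ and $\gamma-\sigma$. Write $p=qm+r$ with $0\le r<m$. Then $q\ge j+1$, and
$$p\gamma-\sigma=q\,(m\gamma-\sigma)+(r\gamma+j\sigma)+(q-j-1)\,\sigma$$
belongs to $\Gamma_p$. By Lemma 2.2 (ii), $\gamma-\sigma$ belongs to $\Gamma_p$, hence to $\Gamma$. ◇

**2.4.** Call a function $h:\mathbb Z^d\to\mathbb Z$ *concave* if
$$h(\gamma+\gamma')\ge h(\gamma)+h(\gamma'),\qquad h(m\gamma)=m\,h(\gamma)$$
for all $\gamma,\gamma'\in\mathbb Z^d$ and $m\ge1$. Such a function vanishes at $0$.

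**Lemma.** *A concave function $h:\mathbb Z^d\to\mathbb Z$ is the minimum of finitely many linear forms with integer coefficients.*

*Proof.* Let $\varepsilon_1,\dots,\varepsilon_d$ be the standard basis. A linear form $\ell\ge h$ satisfies $h(\varepsilon_i)\le\ell(\varepsilon_i)\le-h(-\varepsilon_i)$. So only finitely many such forms have integer coefficients. It remains to find, for each $u\in\mathbb Z^d$, one of them with $\ell(u)=h(u)$.

For fixed $\gamma$, the integers $h(\gamma+mu)-m\,h(u)$, $m\in\mathbb N$, form a nondecreasing sequence. It is bounded above by $-h(-\gamma)$, since $h(\gamma+mu)+h(-\gamma)\le m\,h(u)$. So it is eventually constant; call its limit $h_u(\gamma)$. From the definition we read that:

- $h_u$ is concave, and $h_u\ge h$;
- $h_u(\gamma+u)=h_u(\gamma)+h(u)$ for all $\gamma$;
- if $h(\gamma+v)=h(\gamma)+c$ for all $\gamma$, then the same identity holds for $h_u$.

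Apply this operation successively with $u,\varepsilon_1,\dots,\varepsilon_d$. We obtain an integer valued function $\ell\ge h$, with $\ell(0)=0$ and $\ell(u)=h(u)$, such that each difference $\ell(\gamma+\varepsilon_i)-\ell(\gamma)$ is independent of $\gamma$. This is the required linear form. ◇

**2.5.** We come to the main point.

**Theorem.** *There are finitely many integral linear forms $\ell_1,\dots,\ell_s$ on $\Lambda\times\mathbb Z^N$ such that*
$$\Gamma=\{\gamma\in\Lambda\times\mathbb Z^N:\ell_1(\gamma)\ge0,\dots,\ell_s(\gamma)\ge0\}.$$

*Proof.* For $\gamma=(D,a)$, set
$$h(\gamma)=\max\{j\in\mathbb Z:\gamma-j\sigma\in\Gamma\}.$$
This set of integers is nonempty by Lemma 2.1. It is bounded above by $a_1$, because leading exponents are nonnegative. As $\sigma\in\Gamma$, we have $\gamma-j\sigma\in\Gamma$ exactly when $j\le h(\gamma)$. In particular, $\Gamma=\{h\ge0\}$.

Since $\Gamma$ is a semigroup, $h(\gamma+\gamma')\ge h(\gamma)+h(\gamma')$, and so $h(m\gamma)\ge m\,h(\gamma)$. If the last inequality were strict, we would have
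$$m\bigl(\gamma-h(\gamma)\sigma\bigr)-\sigma\in\Gamma.$$
Proposition 2.3 would then give $\gamma-(h(\gamma)+1)\sigma\in\Gamma$, contrary to the definition of $h$. Hence $h$ is concave, and Lemma 2.4 applies. ◇

## 3. Specialization.

**3.1.** Set
$$\Gamma_w=\{(\lambda,a)\in P^+\times\mathbb Z^N:(D_\lambda,a)\in\Gamma\}.$$
Recall that $D_\lambda$ is additive in $\lambda$. By Theorem 2.5, $\Gamma_w$ is therefore the set of lattice points of a rational convex polyhedral cone. By Gordan's lemma it has a finite set of generators $(\lambda^j,a^j)$, $j\in J$. For each $j$, choose a monic polynomial $f_j\in L(D_{\lambda^j})$ with $\nu(f_j)=a^j$.

Let $M\ge2$ be an integer greater than the degrees of all the $f_j$. Grade $\mathbb C[x]\otimes\mathbb C[P]$ by giving $x^az^\lambda$ the degree
$$e(a)=a_1+Ma_2+\dots+M^{N-1}a_N.$$
On exponents with entries in $\{0,\dots,M-1\}$, the form $e$ is strictly increasing for the order of 1.4. So the component of highest degree of $f_j$ is $x^{a^j}$.

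Identify $R_w$ with its image under (1.3.1), and let $\mathcal F_m$ be the space of its elements of degree at most $m$.

**Proposition.** *The filtration $(\mathcal F_m)_{m\in\mathbb N}$ satisfies (i), (ii) and (iii) of Theorem 0.2.*

*Proof.* The filtration is exhaustive and multiplicative, and (i) is clear. Monomials are $T$-eigenvectors by (1.3.2), which gives (ii).

Taking components of highest degree embeds the algebra $\operatorname{Gr}R_w$ in $\mathbb C[x]\otimes\mathbb C[P]$. The image contains the monomials $x^{a^j}z^{\lambda^j}$. Hence it contains the algebra they generate, which is $\mathbb C[\Gamma_w]$. For each $\lambda\in P^+$, the $\lambda$-component of $\operatorname{Gr}R_w$ has dimension $\dim L(D_\lambda)$. By 1.4, so does the $\lambda$-component of $\mathbb C[\Gamma_w]$. The two algebras are therefore equal. ◇

This completes the proof of Theorem 0.2.

**3.2.** It is also shown in [4] that, for a reduced decomposition of the longest element adapted to $w$, the degeneration of $X_w$ is induced by that of $G/B$. This complement follows from the same construction. We use here the classical fact that $H^0(G/B,\mathcal L_\lambda)\to H^0(X_v,\mathcal L_\lambda)$ is onto for all $v\in W$ and $\lambda\in P^+$, [3, 3.1].

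**Proposition.** *Let $v=s_{i_1}\cdots s_{i_n}$, with $n\le N$. Then*
$$\Phi=\{(\lambda,a)\in\Gamma_w:a_k=\langle\lambda,\alpha_{i_k}^\vee\rangle\text{ for all }k>n\}$$
*is a face of $\Gamma_w$, isomorphic to $\Gamma_v$. The quotient of the filtration $(\mathcal F_m)$ by the restriction map $R_w\to R_v$ has graded algebra $\mathbb C[\Phi]$.*

*Proof.* Let $\xi$ be a nonzero section of $\mathcal L_\lambda$ on $X_w$, and let $f=\xi(g(x))$. From
$$\begin{pmatrix}y&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&0\\1/y&1\end{pmatrix}\begin{pmatrix}y&-1\\0&1/y\end{pmatrix}$$
we see that $f$ has degree at most $\langle\lambda,\alpha_{i_N}^\vee\rangle$ in $x_N$. Moreover, the coefficient of that power of $x_N$ is the polynomial attached to the restriction of $\xi$ to $X_{ws_{i_N}}$.

By descending induction on $n$, it follows that $\Phi$ is a face, and that $\xi$ is nonzero on $X_v$ exactly when $(\lambda,\nu(f))\in\Phi$. In that case, the leading exponent of the restriction consists of the first $n$ coordinates of $\nu(f)$. As restriction is onto, $\Phi\simeq\Gamma_v$.

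Let $I$ be the kernel of $R_w\to R_v$. By the above, the leading exponents of its homogeneous elements form the set $\Gamma_w\setminus\Phi$. In particular, $I$ contains $f_jz^{\lambda^j}$ whenever $(\lambda^j,a^j)\notin\Phi$. So the ideal $\operatorname{Gr}I$ contains all the monomials indexed by $\Gamma_w\setminus\Phi$. Counting dimensions for each $\lambda$, we find that they span it. Hence $\operatorname{Gr}R_w/\operatorname{Gr}I\simeq\mathbb C[\Phi]$. ◇

**Remark.** Up to a unimodular change of variables, $\nu$ is the valuation defined by the chain of Schubert varieties $X_{s_{i_1}\cdots s_{i_k}}$. By [9], the cone $\Gamma_w$ is thus the string cone of [4] in other coordinates. We have not used this identification. The argument above proves that the cone is polyhedral without listing its facets, for which one still needs [14] or [2].

## BIBLIOGRAPHY

[1]. D. ANDERSON. *Okounkov bodies and toric degenerations*, Math. Ann., 356 (2013), 1183–1202.

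[2]. A. BERENSTEIN and A. ZELEVINSKY. *Tensor product multiplicities, canonical bases and totally positive varieties*, Invent. Math., 143 (2001), 77–128.

[3]. M. BRION and S. KUMAR. *Frobenius splitting methods in geometry and representation theory*, Progress in Mathematics, 231, Birkhäuser (2005).

[4]. P. CALDERO. *Toric degenerations of Schubert varieties*, Transform. Groups, 7 (2002), 51–60.

[5]. R. CHIRIVÌ. *LS algebras and application to Schubert varieties*, Transform. Groups, 5 (2000), 245–264.

[6]. A. CONCA, J. HERZOG and G. VALLA. *Sagbi bases with applications to blow-up algebras*, J. reine angew. Math., 474 (1996), 113–138.

[7]. R. DEHY and R. W. T. YU. *Degeneration of Schubert varieties of $SL_n/B$ to toric varieties*, Ann. Inst. Fourier, 51 (2001), 1525–1538.

[8]. X. FANG, G. FOURIER and P. LITTELMANN. *Essential bases and toric degenerations arising from birational sequences*, Adv. Math., 312 (2017), 107–149.

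[9]. N. FUJITA and H. OYA. *A comparison of Newton–Okounkov polytopes of Schubert varieties*, arXiv:1610.08783.

[10]. N. GONCIULEA and V. LAKSHMIBAI. *Degenerations of flag and Schubert varieties to toric varieties*, Transform. Groups, 1 (1996), 215–248.

[11]. M. GROSS, P. HACKING, S. KEEL and M. KONTSEVICH. *Canonical bases for cluster algebras*, J. Amer. Math. Soc., 31 (2018), 497–608.

[12]. K. KAVEH. *Crystal bases and Newton–Okounkov bodies*, Duke Math. J., 164 (2015), 2461–2506.

[13]. A. KNUTSON. *Frobenius splitting, point-counting, and degeneration*, arXiv:0911.4941.

[14]. P. LITTELMANN. *Cones, crystals, and patterns*, Transform. Groups, 3 (1998), 145–179.

[15]. V. B. MEHTA and A. RAMANATHAN. *Frobenius splitting and cohomology vanishing for Schubert varieties*, Ann. of Math., 122 (1985), 27–40.

[16]. G. MERZ, D. SCHMITZ and H. SEPPÄNEN. *On the Mori theory and Newton–Okounkov bodies of Bott–Samelson varieties*, arXiv:1709.09910.

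[17]. M. DE LA SALLE. *On norms taking integer values on the integer lattice*, arXiv:1604.01578.

[18]. C. STEINERT. *Reflexivity of Newton–Okounkov bodies of partial flag varieties*, arXiv:1902.07105.

[19]. W. P. THURSTON. *A norm for the homology of 3-manifolds*, Mem. Amer. Math. Soc., 59, No. 339 (1986), 99–130.

Keywords: Schubert varieties, toric degeneration, Cartier operator, integral concave functions.
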